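# A last-leaf proof that homotopy unital $A_\infty$-algebras and their morphisms are governed by cofibrant resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubashenko proved that, over any commutative ring, the operad of homotopy unital $A_\infty$-algebras, the bimodule of $A_\infty$-morphisms and the bimodule of homotopy unital $A_\infty$-morphisms are cofibrant replacements of their strict counterparts. We give a short self-contained proof. A single pairing of planar trees, read off at the last leaf, contracts all the complexes involved.

## 1. The theorem

Fix a commutative ring $\Bbbk$. Operads are non-symmetric, differentials have degree $+1$, and the Koszul sign rule applies. We write operations to the left of their arguments, so our formulas are those of [L1] read from right to left. The identity operation is written $x$. Thus an element of arity $n$ is a combination of expressions with $n$ occurrences of $x$.

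A bimodule $M$ over an operad $O$ has commuting actions $O\circ M\to M$ and $M\circ O\to M$. Through the first action, a constant $c\in O(0)$ gives an element $c'\in M(0)$. If $M$ describes morphisms, $c$ belongs to the source algebra and $c'$ to the target.

Let $uAs(n)=\Bbbk\mu_n$, $n\ge0$, be the unital associative operad, and let $As$ be its part of positive arity. Each is a bimodule over itself.

**Without units.** The operad $A_\infty$ is free on operations $m_n$ of arity $n\ge2$ and degree $2-n$. The $A_\infty$-bimodule $F_1$ is free on elements $f_n$ of arity $n\ge1$ and degree $1-n$. They carry the classical differentials

$$dm_n=-\sum_{\substack{r+s+u=n\\1<s<n}}(-1)^{r+su}\,m_{r+1+u}(x^{\otimes r},m_s,x^{\otimes u}),\tag{1}$$

$$df_n=\sum_{\substack{r+s+u=n\\s>1}}(-1)^{r+su}f_{r+1+u}(x^{\otimes r},m_s,x^{\otimes u})-\sum_{\substack{n_1+\dots+n_l=n\\l>1}}(-1)^{\sigma}m_l(f_{n_1},\dots,f_{n_l}),\tag{2}$$

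where $\sigma=\sum_q(l-q)(n_q-1)$. We abbreviate $m_2(a,b)$ to $a\cdot b$.

**With units.** Adjoin constants $e,i$ of degree $0$ and $j$ of degree $-1$, with $de=di=0$ and $dj=e-i$. Make $e$ a strict unit:

$$\begin{aligned}&e\cdot x=x=x\cdot e,&&m_n(\dots,e,\dots)=0\quad(n\ge3),\\&f_1(e)=e',&&f_n(\dots,e,\dots)=0\quad(n\ge2).\end{aligned}\tag{3}$$

The differential respects these relations: after inserting $e$ into one slot of (1) for $n\ge3$, or of (2) for $n\ge2$, exactly two terms on the right survive, and they cancel. We obtain a dg operad $A^+$ and a dg $A^+$-bimodule $F^+$.

Following [L1], let $A^{hu}\subset A^+$ be the graded suboperad generated by

$$i\quad\text{and}\quad m_k(z_1,\dots,z_k),\qquad k\ge2,\ z_r\in\{x,j\}.$$

Let $F^{hu}\subset F^+$ be the graded $A^{hu}$-subbimodule generated by

$$v=f_1(j)-j',\quad f_1(x)\quad\text{and}\quad f_k(z_1,\dots,z_k),\qquad k\ge2,\ z_r\in\{x,j\}.$$

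In [L1] these generators are written $m_{n_1;n_2;\dots}$ and $\mathsf f_{n_1;n_2;\dots}$, with a semicolon for each $j$.

Define $p:A^+\to uAs$ and $p:F^+\to uAs$ by $m_2\mapsto\mu_2$, $f_1\mapsto\mu_1$ and $e,i\mapsto\mu_0$, sending the generators of negative degree to zero. These maps respect (3) and kill $dm_3$, $df_2$ and $dj$, so they are dg morphisms.

As in [L1], bimodules are regarded as triples (operad; bimodule; operad), and a morphism of triples may change both operads. An operad or a triple is *cofibrant* if every morphism out of it lifts along every surjective quasi-isomorphism. This is cofibrancy in the model structures of [L1].

**Theorem** (Lyubashenko [L1]). *Let $(A,F,P)$ be $(A_\infty,F_1,As)$ or $(A^{hu},F^{hu},uAs)$.*

- **(a)** *$A$ and $F$ are closed under $d$. As a graded operad and a graded bimodule, they are free on the listed generators.*
- **(b)** *The maps $p:A\to P$ and $p:F\to P$ are surjective chain homotopy equivalences in every arity.*
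- **(c)** *$A$ and $(A;F;A)$ are cofibrant. Hence they are cofibrant replacements of $P$ and $(P;P;P)$.*
- **(d)** *$A^{hu}$-algebras are Fukaya's homotopy unital $A_\infty$-algebras, and maps over $F^{hu}$ are homotopy unital $A_\infty$-morphisms.*

The definitions used in (d) are recalled in its proof.

## 2. Earlier proofs, and what is new

The substance of the theorem is (b). Its proof in [L1] has three separate stages.

1. The result for $A_\infty$ is quoted from the theory of associahedra and minimal models [St, M1].
2. The bimodule $F_1$ is reduced to a bimodule over $As$. An approximate homotopy is written down there. Its error term is computed in six cases and shown to be locally nilpotent.
3. Units are treated by showing that freely adjoining a contractible complex of generators is a homotopy equivalence. This uses an analysis of coproducts of operads and of bimodules, and is followed by a series of split exact sequences.

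The sequel [L2] extends this approach to morphisms with several entries. I know of no other proof for $F^{hu}$. Other parts of the theorem do have other proofs.

- Hirsh and Millès [HM] resolve $uAs$ over a field of characteristic zero by curved Koszul duality. Muro and Tonks [MT] obtain the resolution over any commutative ring from their contractible unital associahedra.
- Markl [M2] treats non-unital morphisms in characteristic zero by repeated spectral sequences. Over $\mathbb Z$, this case follows from the realization of the multiplihedra as polytopes [Fo, Mz].
- Rost [R] treats $A_\infty$ algebraically by an explicit homotopy, in the spirit of Mac Lane's canonical paths [ML]. Geometrically, each associahedron retracts onto the preceding one.

**What is new** is one pairing of trees that proves (b) for all four objects at once. It replaces the three stages above by a single boundary computation, formula (6), in which the signs play no role. The proof uses no polytopes, spectral sequences, Koszul duality or homotopy invariance of coproducts. It does not assume the result for $A_\infty$.

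On $A_\infty$ alone the pairing is a form of the retraction just mentioned, and I claim no novelty there. The point is that the same rule works for morphisms if $f_1(x)$ is treated as a leaf, and for units if a last leaf $i$ is paired with $j$.

Cancelling basis elements in pairs is the idea of discrete Morse theory [Fr, Sk]; the little we need is proved below. Splitting off $j$ and $dj$, and adding generators in order of degree, are ideas from [L1]. They are also proved here. No result of the cited papers is used.

## 3. Trees

Define formal expressions recursively.

- An *$A$-tree* is $x$, $i$, $j$, or $m_k(a_1,\dots,a_k)$ where the $a_r$ are $A$-trees.
- An *$F$-tree* is $i'$, $j'$, $f_k(a_1,\dots,a_k)$ where the $a_r$ are $A$-trees, or $m_k(b_1,\dots,b_k)$ where the $b_r$ are $F$-trees.

The occurrences of $x,i,j,i',j'$ are the *leaves*, and those of $m_k,f_k$ are the *vertices*. The *parent* of a subtree is the vertex of which it is an argument. The outermost vertex is the *root*.

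The unit $e$ and the $A$-trees form a basis of $A^+$. The unit $e'$ and the $F$-trees form a basis of $F^+$. Indeed, they span by (3). For independence, take the free modules on these symbols. Define $m_k$ and $f_k$ formally on trees, and by (3) when an argument is a unit. This is a graded representation of $A^+$ and $F^+$ in which each proposed basis element, evaluated at $x$, returns its own symbol.

We regard $e$ and $e'$ as having no leaves. By the Leibniz rule, the differential of a tree is a sum, with coefficients $\pm1$, over the following moves.

- **(D1)** Expand one vertex into one term of (1) or (2), keeping its arguments.
- **(D2)** Replace one leaf $j$ by $i$, or one leaf $j'$ by $i'$.
- **(D3)** Replace one leaf $j$ by $e$, or one leaf $j'$ by $e'$.

Move (D1) does not change the sequence of leaves. By (3), move (D3) gives zero or a basis element with fewer leaves.

## 4. The pairing

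The *tail* of a tree is its last (rightmost) leaf, with one exception: if that leaf is $x$ and its parent is $f_1$, the tail is the subtree $f_1(x)$. Every tree has exactly one of the following types.

| Tail | Parent of the tail | Type |
|---|---|---|
| $j$ or $j'$ | any, or none | upper |
| $i$ or $i'$ | any, or none | lower |
| $x$ or $f_1(x)$ | $m_k$ with $k\ge3$, or $f_k$ with $k\ge2$ | upper |
| $x$ or $f_1(x)$ | an $m_2$ that is not the root | lower |
| $x$ or $f_1(x)$ | an $m_2$ that is the root, or none | critical |

The units $e$ and $e'$ are also called critical.

Write $T[w]$ for a tree with a subtree $w$ that contains the last leaf; $w$ may be the whole tree. To each lower tree $t$ assign an upper tree $\hat t$ as follows:

$$T[i]\mapsto T[j],\qquad T[i']\mapsto T[j'],\tag{4}$$

$$T[g_k(a_1,\dots,a_{k-1},a_k\cdot z)]\mapsto T[g_{k+1}(a_1,\dots,a_k,z)].\tag{5}$$

In (5), $z\in\{x,f_1(x)\}$ is the tail, and $g$ stands for $m$ (with $k\ge2$) or $f$ (with $k\ge1$). Every upper tree has exactly one of the forms on the right, so $t\mapsto\hat t$ is a bijection from lower trees to upper trees.

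The *depth* of the tail is the number of vertices that enclose it. The *size* of a tree is the pair (number of leaves, depth of the tail). We order sizes lexicographically, which is a well-ordering.

**Lemma.** *For every lower tree $t$, the element $d\hat t$ equals $\pm t$ plus a combination of upper trees, critical elements, and lower trees of smaller size than $t$.*

*Proof.* We compute modulo upper trees and basis elements with fewer leaves than $t$. In particular, we may ignore (D3).

In case (4), applying (D2) to the last leaf of $\hat t$ gives $t$. Every other move (D1) or (D2) keeps the last leaf $j$ or $j'$, and so gives an upper tree. Hence $d\hat t\equiv\pm t$.

In case (5), we claim that

$$d\,T[g_{k+1}(a_1,\dots,a_k,z)]\equiv\pm T[g_k(a_1,\dots,a_k\cdot z)]\pm T[g_k(a_1,\dots,a_k)\cdot\bar z],\tag{6}$$

where $\bar z=z$ if $g=m$, and $\bar z=f_1(x)$ if $g=f$.

No move takes place inside $z$, since $dx=df_1=0$. A move (D2), or an expansion of a vertex other than the displayed $g_{k+1}$, keeps the tail and its parent, and so gives an upper tree. It remains to find the expansions of $g_{k+1}$ after which the parent of the tail is an $m_2$. All other expansions give upper trees.

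*Terms $g_{r+1+u}(x^{\otimes r},m_s,x^{\otimes u})$.* If $u=0$, the parent of the tail is $m_s$. So we need $s=2$, which gives the first term of (6). If $u>0$, the parent is $g_{r+1+u}$. So we need $g=m$, $r=0$ and $u=1$, which gives the second term for $g=m$.

*Terms $m_l(f_{n_1},\dots,f_{n_l})$.* These occur only for $g=f$, and then $z=x$. If $n_l\ge2$, the parent of the tail is $f_{n_l}$ and the tree is upper. If $n_l=1$, the new tail is $f_1(x)$ and its parent is $m_l$. So we need $l=2$, which gives the second term for $g=f$.

This proves (6). Its first term is $\pm t$. Its second term has the same number of leaves, and the depth of its tail is smaller by one. ∎

**Proposition.** *Let $X$ be one of the complexes $A^+$, $F^+$, $\Bbbk e\oplus A_\infty$, $\Bbbk e'\oplus F_1$. Then $p:X(n)\to\Bbbk\mu_n$ is a chain homotopy equivalence for every $n\ge0$.*

*Proof.* The last two complexes are the subcomplexes of the first two spanned by the unit and the trees all of whose leaves are $x$. The pairing restricts to them, so the Lemma applies in all four cases.

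Divide the module $X$ by the span of the upper and critical elements. In the quotient, $d\hat t$ is $\pm t$ plus lower trees of smaller size. So the elements $d\hat t$ form a basis of the quotient. They span by induction on size. They are independent because, in a nontrivial relation, a tree $t$ of maximal size could not cancel.

Therefore the critical elements, the $\hat t$ and the $d\hat t$ together form a basis of $X$. Writing $K$ for the span of the critical elements, we have

$$X=K\oplus\bigoplus_{t\text{ lower}}\bigl(\Bbbk\,\hat t\oplus\Bbbk\,d\hat t\bigr).\tag{7}$$

Put $(\epsilon,y)=(e,x)$ in the operad cases and $(\epsilon,y)=(e',f_1(x))$ in the bimodule cases. The critical elements are $\epsilon$, the tree $y=\epsilon\cdot y$, and the trees $a\cdot y$ with $a$ any tree in $X$. The map $a\mapsto a\cdot y$ sends distinct basis elements to distinct basis elements. It is a chain map because $dm_2=0$ and $dy=0$. Hence $K$ is a subcomplex, with

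$$K(0)=\Bbbk\epsilon,\qquad K(n)=X(n-1)\cdot y\cong X(n-1)\quad(n\ge1).$$

The other summands in (7) are contractible subcomplexes. So all the maps

$$\Bbbk\xrightarrow{\ \epsilon\ }X(0)\xrightarrow{\ \cdot y\ }X(1)\xrightarrow{\ \cdot y\ }\cdots\xrightarrow{\ \cdot y\ }X(n)$$

are homotopy equivalences. Their composite followed by $p$ is the isomorphism $1\mapsto\mu_n$. Thus $p$ is a homotopy equivalence. ∎

**Example.** The complex $F_1(3)$ has the 13 cells of a hexagon as its basis. Three are critical and span $F_1(2)\cdot y$, where $y=f_1(x)$. The other ten are paired as follows.

| $t$ | $\hat t$ |
|---|---|
| $f_1(x\cdot(x\cdot x))$ | $f_1(m_3(x,x,x))$ |
| $f_1((x\cdot x)\cdot x)$ | $f_2(x\cdot x,x)$ |
| $y\cdot f_1(x\cdot x)$ | $y\cdot f_2(x,x)$ |
| $y\cdot(y\cdot y)$ | $m_3(y,y,y)$ |
| $f_2(x,x\cdot x)$ | $f_3(x,x,x)$ |

## 5. Proof of the theorem

### (a) Freeness

Only the unital case needs proof. In an $A$-tree other than $j$, group each vertex with those of its arguments that equal $j$. This writes the tree, up to sign, as a composite of generators of $A^{hu}$, and it is the only way to do so. Conversely, every such composite is, up to sign, a tree other than $j$. Thus $A^{hu}$ is free, and the $A$-trees other than $j$ form a basis of it.

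The span of the $F$-trees is $\bigoplus_{l\ge1}A_\infty(l)\otimes G^{\otimes l}$, where $G$ is the graded module with basis $i'$, $j'$ and the trees $f_k(a_1,\dots,a_k)$. In this basis of $G$, replace $f_1(j)$ by $v=f_1(j)-j'$. This gives a new basis of the span, consisting of the $F$-trees with every subtree $f_1(j)$ replaced by the symbol $v$.

In a new basis element other than $j'$, every remaining $j$ or $j'$ has a parent of arity at least two. Group it with its parent, as before. This identifies these basis elements bijectively, up to sign, with the monomials of the free $A^{hu}$-bimodule on the listed generators. Thus $F^{hu}$ is free. It contains the whole of each summand with $l\ge2$, so it is spanned by $v$ and the $F$-trees other than $j'$ and $f_1(j)$.

In particular, $A^{hu}$ and $F^{hu}$ contain every tree that has positive arity or at least two leaves. The differential preserves arity and removes at most one leaf. So closure under $d$ needs checking only on the generators $i$, $j\cdot j$, $v$ and $f_2(j,j)$. We have

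$$di=0,\qquad d(j\cdot j)=(e-i)\cdot j-j\cdot(e-i)=j\cdot i-i\cdot j,\qquad dv=i'-f_1(i).$$

Finally, $d(f_2(j,j))$ is a combination of trees with two leaves, since $f_2$ vanishes when an argument is $e$. This proves (a).

### (b) Homotopy equivalence

For $A_\infty$ and $F_1$, apply the Proposition in positive arities. In the unital case, the bases just found give direct sums of complexes

$$A^+=A^{hu}\oplus(\Bbbk j\oplus\Bbbk\,dj),\qquad F^+=F^{hu}\oplus(\Bbbk j'\oplus\Bbbk\,dj'),$$

because $dj=e-i$ and $dj'=e'-i'$. The bracketed summands are contractible. So the inclusions $A^{hu}\subset A^+$ and $F^{hu}\subset F^+$ are homotopy equivalences, and the Proposition applies again.

For surjectivity, $\mu_n$ with $n\ge1$ is the image of any product of $n$ copies of $x$, or of $f_1(x)$. The element $\mu_0$ is the image of $i$, or of $i'$.

### (c) Cofibrancy

Let $E$ be $A$ or $(A;F;A)$. In the second case the two copies of $A$ have separate generators. By (a), a graded morphism out of $E$ is given by arbitrary images of the generators, of the right arities and degrees. All generators have degree at most zero. Hence, for a generator $g$, the element $dg$ involves only generators of degree greater than $\deg g$.

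Let $q:Y\to Z$ be a surjective quasi-isomorphism and $\varphi:E\to Z$ a morphism. We define a lift $\psi$ on the generators of degrees $0,-1,-2,\dots$ in turn, compatibly with $d$.

Given $g$, choose $w$ with $qw=\varphi g$. The element $dw-\psi(dg)$ is already defined, and it is a cycle in the acyclic complex $\ker q$. Write it as $dc$ with $c\in\ker q$, and set $\psi g=w-c$. Then $q\psi g=\varphi g$ and $d\psi g=\psi dg$, as required. The same ordering of the generators exhibits $E$ as built by a standard cofibration in the sense of [L1].

### (d) Algebras and morphisms

A *homotopy unital $A_\infty$-structure* on a complex $C$ [Fu] is an $A_\infty$-structure on $C^+=C\oplus\Bbbk e\oplus\Bbbk j$ with strict unit $e$, such that $C$ is a subcomplex and

$$i:=e-dj\in C,\qquad m_k\bigl((C\oplus\Bbbk j)^{\otimes k}\bigr)\subset C\quad(k\ge2).$$

A *homotopy unital morphism* [L1] is a strictly unital $A_\infty$-morphism $f:C^+\to D^+$ such that

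$$f_1(C)\subset D,\qquad v:=f_1(j)-j'\in D,\qquad f_k\bigl((C\oplus\Bbbk j)^{\otimes k}\bigr)\subset D\quad(k\ge2),$$

where primes mark the constants of $D^+$. A *map over $F^{hu}$* is a morphism of triples

$$(A^{hu};F^{hu};A^{hu})\to(\mathcal End\,C;\mathcal Hom(C,D);\mathcal End\,D).$$

At first, keep strict unitality and the conditions above, but ignore the $A_\infty$-identities, including $d^2j=0$. The remaining data are exactly arbitrary values for the generators of $A^{hu}$ and $F^{hu}$. By (a), they amount to a graded action of $A^{hu}$, respectively a graded map over $F^{hu}$. This is the restriction of a graded representation $\alpha$ of $A^+$, respectively $F^+$, on the enlarged modules.

Put $\delta=d\alpha-\alpha d$. The ignored identities say that $\delta$ vanishes on $i$, the $m_k$ and the $f_k$. Now $\delta$ is a derivation along $\alpha$ that vanishes on $x,e,j,e',j'$. By (3), the maps $\delta(m_k)$ and $\delta(f_k)$ therefore vanish whenever an argument is $e$.

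Their values on arguments from $C\cup\{j\}$ are, up to sign, the values on $C$ of $\delta(m_k(z_1,\dots,z_k))$ and $\delta(f_k(z_1,\dots,z_k))$ with $z_r\in\{x,j\}$. Also $\delta(f_1(j))=\delta(v)$. So the identities hold exactly when the representation of $A^{hu}$, respectively $F^{hu}$, commutes with $d$ on all generators. This proves (d) and completes the proof of the theorem. ∎
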